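\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathsf{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tam}{\operatorname{Tam}}
\newcommand{\row}{\operatorname{row}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}
\title{On the number of intervals\\ in rational Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the intervals of the rational Tamari lattice $\Tam(a,b)$ for all
coprime $a$ and $b$. These numbers are the leading coefficients of the wall
functions of a single scattering diagram, whose other coefficients also count
Tamari intervals. We deduce a closed formula for every slope and a product
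formula for $(a,b)=(n,mn-1)$. Along each Farey ray, the generating series is
algebraic and the asymptotic exponent is $-5/2$.
\end{abstract}

\section{Introduction}

The Tamari lattices belong to a large family. Bergeron and Pr\'eville-Ratelle
\cite{BPR} introduced the $m$-Tamari lattices, and Pr\'eville-Ratelle and
Viennot \cite{PRV} then attached a lattice to every path in the square grid.
The path that follows the diagonal of an $a\times b$ rectangle, with $a$ and
$b$ coprime, gives the rational Tamari lattice. The usual lattices correspond
to $(n,n+1)$, and the $m$-Tamari lattices to $(n,mn+1)$.

Chapoton \cite{Ch} counted the intervals for $(n,n+1)$. Bousquet-M\'elou, Fusy
and Pr\'eville-Ratelle \cite{BFP} extended his formula to $(n,mn+1)$, and Fang
and Pr\'eville-Ratelle \cite{FP} found the total number of intervals over all
paths of a given length. For the other rational lattices, small values are
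tabulated in \cite{Ber}, but we know of no general formula.

Our main purpose is to count the intervals for all coprime $a$ and $b$. The
answer is read in the factorization into wall-crossing maps of the
transformation
\[
(x,y)\longmapsto\Big(\frac{x}{1-y},\ y-\frac{xy}{1-y}\Big),
\]
and it can be written as an explicit finite sum. The proof passes through a
matrix of generating series, one of whose eigenvalues is shown to lie on a
rational curve.

A second purpose is to draw consequences from this curve. It gives back the
formulas of \cite{Ch,BFP} in a few lines, and yields a product formula for
$(n,mn-1)$ that we have not found in the literature. It also gives algebraicity
and asymptotics in every rational direction.

The closest earlier results concern the $m$-Tamari case. Chapoton observed that
the numbers of \cite{BFP} are Euler characteristics of Kronecker moduli spaces,
computed by Weist \cite{We}; see \cite{ACMR}. Burcroff, Lee and Mou \cite{BLM}
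recently gave a bijection between $m$-Tamari intervals and certain tight
gradings, attached to the central wall of the cluster scattering diagram
$\mathfrak{D}_{m+2,m+2}$. There the diagram changes with $m$ and one wall is
used. Here one diagram serves for all slopes, and every wall is used.

When $d=\gcd(a,b)>1$, our theorem gives the total number of intervals in $d$
explicit lattices, one of which is the lattice of the rectangle. For that
lattice alone we obtain the order of growth, but in general no exact formula.

\section{The rational Tamari lattices}

A \textbf{path} is a word in the steps $\N$ (north) and $\E$ (east), drawn from
the origin. If it has $n$ steps $\N$, its \textbf{rows} $0,\dots,n$ are its
horizontal parts, possibly empty, at heights $0,\dots,n$.

Fix a path $\nu$. A \textbf{$\nu$-path} is a path with the same ends that stays
weakly above $\nu$. The \textbf{distance} of one of its lattice points is the
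horizontal distance to the right end of the row of $\nu$ at the same height.
Suppose that a $\nu$-path has a factor $\E\N$. Let $S$ be the shortest factor
that starts with this $\N$ and whose two ends have the same distance. Replacing
$\E S$ by $S\E$ is a \textbf{rotation}. Rotations generate the order of the
lattice $\Tam(\nu)$ \cite{PRV}. We write $I(\nu)$ for its number of intervals.

For $a,b\ge1$, let $\nu_{a,b}$ be the lowest path weakly above the segment from
$(0,0)$ to $(b,a)$. Its row $i$ ends at abscissa $\lfloor ib/a\rfloor$. We put
$\Tam(a,b)=\Tam(\nu_{a,b})$ and $I(a,b)=I(\nu_{a,b})$. The lattices $\Tam(a,b)$
and $\Tam(b,a)$ are dual \cite{PRV}, so $I(a,b)=I(b,a)$.

If $d=\gcd(a,b)$, the segment has $d-1$ interior lattice points. For
$0\le h<d$, let $\nu^h_{a,b}$ be the lowest path weakly above the segment that
avoids all these points except the first $h$. Thus $\nu^{d-1}_{a,b}=\nu_{a,b}$.

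\subsection{Wall-crossing maps}\label{walls}

We recall a construction from \cite{KS,GPS}. For coprime $a,b\geq0$ and
$f\in1+s\C[[s]]$, consider the formal map
\[
\Theta_{a,b}[f](x,y)=\big(x\,f(x^ay^b)^{b},\ y\,f(x^ay^b)^{-a}\big).
\]
It preserves $x^ay^b$. Let a map $\Theta$ act on $\C[[x,y]]$ by
$H\mapsto H\circ\Theta^{-1}$. If $\log f=\sum c_ks^k$, then $\Theta_{a,b}[f]$
acts as $\exp\big(\sum_k c_k\partial_{ka,kb}/k\big)$, where
\[
\partial_{a,b}(x^iy^j)=(aj-bi)\,x^{a+i}y^{b+j},\qquad
[\partial_{a,b},\partial_{i,j}]=(aj-bi)\,\partial_{a+i,b+j}.
\]
This Lie algebra is graded by $\mathbb{N}^2\setminus\{0\}$. By induction on the
degree, each element of the associated pronilpotent group is in a unique way a
composition of maps $\Theta_{a,b}[f_{a,b}]$, with the slope $b/a$ decreasing
from left to right.

From now on, $f_{a,b}$ denotes the series obtained in this way from
\begin{equation}\label{Theta}
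\Theta=\Theta_{1,0}\Big[\frac1{1-s}\Big]\circ\Theta_{0,1}\Big[\frac1{1-s}\Big].
\end{equation}
This is the transformation of the introduction. The $f_{a,b}$ are the
\textbf{wall functions} of the scattering diagram with initial functions
$1/(1-x)$ and $1/(1-y)$.

\section{Enumeration of the intervals}\label{enum}

Some small values are
\[
I(2,3)=3,\quad I(3,4)=13,\quad I(3,5)=23,\quad I(4,7)=248,\quad
I(5,7)=866=2\cdot433.
\]
The last one leaves little hope for a general product formula.

\begin{theorem}\label{main}
Let $a,b\ge1$ be coprime. Then
\[
f_{a,b}(s)=1+\sum_{d\ge1}s^d\sum_{h=0}^{d-1}I\big(\nu^h_{da,db}\big).
\]
In particular, $I(a,b)$ is the coefficient of $s$ in $f_{a,b}$.
\end{theorem}

For example, $f_{1,1}=1+s+(1+3)s^2+(3+6+13)s^3+\cdots$ and
$f_{2,3}=1+3s+(113+161)s^2+\cdots$.

The leading coefficient can be made explicit. Put
$(q)_n=(1-q)\cdots(1-q^n)$.

\begin{theorem}\label{closed}
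For coprime $a,b\geq1$, the number $I(a,b)$ is the value at $q=1$ of the
rational function
\[
(1-q)\sum_{k\ge1}(-1)^{k-1}\sum q^{\sum_{i<j}b_ia_j}
\prod_{i=1}^k\frac1{(q)_{a_i}}\binom{a_i+b_i-1}{b_i}_{\!q}.
\]
The inner sum runs over the decompositions $(a,b)=(a_1,b_1)+\dots+(a_k,b_k)$
with $a_i\ge1$, $b_i\ge0$, and $a(b_1+\dots+b_i)>b(a_1+\dots+a_i)$ for
$1\le i<k$.
\end{theorem}

This function is $1+q+q^2$ for $(2,3)$. For $(3,5)$ it is the polynomial with
coefficients $1,1,3,4,5,4,3,1,1$. Theorem \ref{closed} is proved in Section
\ref{formulas}. We now prove Theorem \ref{main}, leaving one proposition to
Sections \ref{decomp}--\ref{eigen}.

\medskip

Fix coprime $p,m\ge1$. For $0\le h<p$, let $\nu(h,n)$ be the path with $n$
steps $\N$ whose row $i$ ends at $\lfloor(h+im)/p\rfloor$. Writing
$h+m=pe_h+h^+$ with $0\le h^+<p$, we have
$\nu(h,n+1)=\N\E^{e_h}\nu(h^+,n)$.

All matrices are indexed by $\{0,\dots,p-1\}$. Let $T(\lambda)$ have the entry
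$t\lambda^{e_h}$ at $(h,h^+)$ and zeros elsewhere. Put
\[
X(\lambda)=1+\sum_{k\ge0}g_k\lambda^{-k-1},\qquad
(g_k)_{h,h'}=\sum_{\substack{n\ge0\\ h+nm\equiv h'\ (\mathrm{mod}\ p)}}
I\big(\E^k\nu(h,n)\big)\,t^n .
\]
Set $\lambda=\mu^p$ and $D=\operatorname{diag}(\mu^h)$. Then $D^{-1}TD=t\mu^mC$,
where $C$ is the matrix of the $p$-cycle $h\mapsto h^+$. The matrix
$\tilde X=D^{-1}XD$ has entries in $\C[[\mu^{-1},t]]$ and is the identity modulo
$\mu^{-1}$. The eigenvalues of $C$ are simple. By Hensel's lemma, $C\tilde X$
has a unique eigenvalue $\varphi\in1+\mu^{-1}\C[[\mu^{-1},t]]$.

On the other side, write $\Theta=\Theta_-\circ\Theta_+$, where $\Theta_-$
gathers the factors of slope $>m/p$. The substitution $(x,y)=(tv^m,v^{-p})$
sends $x^iy^j$ to $t^iv^{mi-pj}$. So $\Theta_-$ multiplies each of these two
coordinates by an element of $1+v^{-1}\C[[v^{-1},t]]$. There is therefore a
unique $v(\mu)\in\mu+\C[[\mu^{-1},t]]$ for which the second coordinate becomes
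$\mu^{-p}$.

\begin{proposition}\label{key}
For $v=v(\mu)$, one has $\Theta_-(tv^m,v^{-p})=(t\mu^m\varphi,\mu^{-p})$.
\end{proposition}

\begin{trivlist}\item{\bf Proof of Theorem \ref{main}.}
Fix $d$ and put $L=da$. Choose $p>2L$ and $m$ with $pb-ma=1$. We compute
$\varphi^p$ in two ways, modulo the ideal $J=(t^{L+1},\mu^{-d-1})$. Put
$s=t^a\mu^{-1}\varphi^a$.

A monomial $x^iy^j$ of slope $>m/p$ becomes $t^i\mu^{-\ell}$ times a unit, with
$\ell=pj-mi\ge1$. The vector $(i,j)-\ell(a,b)$ is an integer multiple of
$(p,m)$. If the monomial is not in $J$, then $|i-\ell a|\le L<p$, and so
$(i,j)=\ell(a,b)$. Hence $\Theta_{a,b}[f_{a,b}]$ is the only factor of
$\Theta_-$ that matters modulo $J$. It preserves $x^ay^b$ and multiplies
$x^py^m$ by $f_{a,b}(x^ay^b)$. Initially $x^py^m=t^p$. By Proposition
\ref{key}, the final values are $x^ay^b=s$ and $x^py^m=t^p\varphi^p$. Thus
\begin{equation}\label{first}
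\varphi^p\equiv f_{a,b}(s)\pmod J.
\end{equation}

Next, the $(h,h')$ entry of $K=\tilde X-1$ is
$\sum_k(g_k)_{h,h'}\mu^{h'-h-p(k+1)}$. Modulo $J$, only the terms with $k=0$ and
$h'=h+p-\ell$ remain, where $0\le h<\ell\le d$. The conditions
$nm\equiv-\ell\pmod p$ and $n\le L$ then force $n=\ell a$. Row $i$ of
$\nu(h,\ell a)$ ends at
\[
\Big\lfloor\frac{ib}a+\frac{h-i/a}{p}\Big\rfloor,
\qquad\text{and}\qquad \Big|\frac{h-i/a}{p}\Big|<\frac1a .
\]
This is $\lfloor ib/a\rfloor$, except when $i=ka$ with $k>h$, where it is
$kb-1$. So $\nu(h,\ell a)\E=\nu^h_{\ell a,\ell b}$. A final step $\E$ does not
change the lattice.

Relabel the index $im\bmod p$ by $i\in\{1,\dots,p\}$, so that $C$ becomes the
shift. As $am\equiv-1\pmod p$, the remaining entries of $K$ are
\[
K_{ij}=I\big(\nu^h_{\ell a,\ell b}\big)\,t^{\ell a}\mu^{-\ell},\qquad
i=p-ha>L,\quad j=(\ell-h)a\le L.
\]
A column of the adjugate of $C\tilde X-\varphi$ is an eigenvector $\psi$ whose
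entries are units. Normalize it by $\psi_0=\psi_p=1$. Then
\[
\psi_i+\sum_jK_{ij}\psi_j=\varphi\,\psi_{i-1}\qquad(1\le i\le p),
\]
so $\psi_j\equiv\varphi^j$ for $j\le L$. Multiplying by $\varphi^{p-i}$ and
summing over $i$ gives
\[
\varphi^p\equiv1+\sum_{i,j}K_{ij}\varphi^{p-i+j}
\equiv1+\sum_{\ell=1}^d s^\ell\sum_{h<\ell}I\big(\nu^h_{\ell a,\ell b}\big)
\pmod J.
\]
Since $s^d\notin J$, comparison with (\ref{first}) identifies the coefficients
of $f_{a,b}$ up to order $d$.
\hfill\rule{2mm}{2mm}\end{trivlist}

\section{Decomposition of the intervals}\label{decomp}

In this section $\nu$ is an arbitrary path, with $n$ steps $\N$. We use a form
of the bracket vectors of \cite{CPS}.

Order the steps $\E$ of $\nu$ from left to right. A \textbf{vector} assigns to
each such step $\tau$ an integer $r(\tau)$, with $\row(\tau)\le r(\tau)\le n$,
in such a way that
\begin{equation}\label{nest}
\tau<\sigma\ \text{ and }\ \row(\sigma)\le r(\tau)\quad\Longrightarrow\quad
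r(\sigma)\le r(\tau).
\end{equation}
Read a $\nu$-path row by row, with a stack. In row $j$, first push the steps of
row $j$ of $\nu$ in order. Then pop one element for each step $\E$ in row $j$
of the path. The distance of a point is the current size of the stack. Let
$r(\tau)$ be the row in which $\tau$ is popped.

This is a bijection from $\nu$-paths to vectors. Its inverse puts
$|r^{-1}(j)|$ steps in row $j$: by (\ref{nest}), $r$ weakly decreases from the
bottom of the stack to its top, so the right elements are popped.

\begin{lemma}
The order of $\Tam(\nu)$ is the componentwise order on vectors.
\end{lemma}

\begin{proof}
Consider a rotation whose step $\E$ pops $\tau$ at the end of row $i-1$. It
changes only $r(\tau)$. The new value is $i$ if row $i$ of $\nu$ is empty.
Otherwise it is $r(\sigma)\ge i$, where $\sigma$ is the first step of that row.
So rotations increase vectors.

Conversely, let $r\le r'$ be distinct. Take the first $\tau$ with
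$r(\tau)<r'(\tau)$, and put $i=r(\tau)+1$. If some $\tau_0$ were popped after
$\tau$ in row $i-1$, we would have $\tau_0<\tau$ and $r'(\tau_0)=i-1$. Then
(\ref{nest}) would give $r'(\tau)\le i-1$, which is false. So the step that pops
$\tau$ is followed by $\N$, and we can rotate there. The new value is either
$i\le r'(\tau)$, or $r(\sigma)\le r'(\sigma)\le r'(\tau)$, by (\ref{nest})
again. The new vector is still $\le r'$, and we conclude by induction.
\end{proof}

It follows that $I(\nu\E)=I(\nu)\le I(\nu\N)$.

A \textbf{contact} of $r$ is an index $j\in\{0,\dots,n\}$ such that no $\tau$
satisfies $\row(\tau)\le j<r(\tau)$. Let $c(r)$ be the number of contacts, and
put
\[
G_\nu(z)=\sum_{r\le r'}z^{c(r)},\qquad \Delta G=\frac{G(z)-G(1)}{z-1}.
\]
The following recursion adapts those of \cite{Ch,BFP} to arbitrary paths.

\begin{proposition}\label{rec}
One has $G_\emptyset=z$, $G_{\N\nu}=zG_\nu$ and
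\[
G_{\E\nu}=\sum_{\nu=\nu_1\nu_2}(\Delta G_{\nu_1})\,G_{\nu_2},
\]
where $\nu_2$ is empty or starts with $\N$.
\end{proposition}

\begin{proof}
The first two formulas are clear. Let $r\le r'$ be vectors of $\E\nu$, and let
$i\le j$ be their values on the first step. Let $\nu_1$ consist of the rows
$0,\dots,j$ of $\nu$. By (\ref{nest}), we have $r\le r'\le j$ on $\nu_1$. So the
interval restricts to an interval $r_1\le r_1'$ of $\nu_1$ and, after a shift by
$j$, to an interval $r_2\le r_2'$ of $\nu_2$.

Conversely, two such intervals and an index $i$ glue to an interval exactly
when $i$ is a contact of $r_1$. The contacts of $r$ are then the contacts
$\ge i$ of $r_1$, together with the shifted nonzero contacts of $r_2$. Note that
$0$ is always a contact of $r_2$. Summing over $i$ gives
$(z+\dots+z^{c(r_1)})z^{c(r_2)-1}$, as required.
\end{proof}

\section{Functional equation}\label{functional}

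We return to the matrices of Section \ref{enum}. Write $[\,\cdot\,]_-$ for the
part of a series in which the exponent of $\lambda$ is negative, and put
$\bar\lambda=1-\lambda^{-1}$.

\begin{proposition}\label{XZ}
The inverse of $X$ is $Z=\bar\lambda-[TX]_-$.
\end{proposition}

\begin{proof}
Define $G_k(z)$ like $g_k$, with $G_\nu(z)$ in place of $I(\nu)$. Put $F=G_0$
and $T=\sum_eT_e\lambda^e$. Proposition \ref{rec} gives
\[
F=z+z\sum_eT_eG_e,\qquad G_{k+1}=\frac{G_k-g_k}{z-1}\,F.
\]
Over $\C[[z-1,t]]$, the matrix $F$ is invertible. Let $\Lambda=(z-1)F^{-1}$.
Then $G_k=g_k+G_{k+1}\Lambda$, so $G_k=\sum_{j\geq0}g_{k+j}\Lambda^j$.

For $H=\sum_{j\geq0}H_j\lambda^{-j}$, with matrices $H_j$ over $\C[[t]]$, put
$H\langle\Lambda\rangle=\sum_jH_j\Lambda^j$. This linear map is injective, as
one sees on the lowest power of $z-1$. We have
$X\langle\Lambda\rangle=1+F\Lambda=z$ and
\[
[TX]_-\langle\Lambda\rangle=\sum_eT_eG_e\Lambda=(F/z-1)\Lambda=1-1/z-\Lambda .
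\]
Hence $Z\langle\Lambda\rangle=1/z$. This is a scalar, so
$(XZ)\langle\Lambda\rangle=\sum_iX_i\,Z\langle\Lambda\rangle\,\Lambda^i=1$.
Therefore $XZ=1$.
\end{proof}

We now extract a scalar problem from this identity. Let
$\A=\C[(\lambda-1)^{-1}]$. Let $\B\supset\A$ be the ring of rational functions
of $\mu$ that are regular, also at infinity, away from the $p$-th roots of
unity. Let $\A_0$ and $\B_0$ be the ideals of functions vanishing at infinity.
At each $p$-th root of unity $\omega$, we use the local parameter
$\kappa=\lambda-1$. The expansion of $\eta\in\C(\mu)[[t]]$ at $\omega$ is
written $\eta_\omega\in\C((\kappa))[[t]]$.

A series $\eta$ is \textbf{admissible} if it has the following two properties.
\begin{itemize}
\item[(a)] It belongs to $t\mu^m\bar\lambda^{-1}\big(1+t\B_0[[t]]\big)$.
\item[(b)] For each $\omega$, there is
$\zeta_\omega\in\bar\lambda+t\A_0[[t]]$ such that $\eta_\omega+\zeta_\omega$ and
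$\eta_\omega\zeta_\omega$ lie in $\C[[\kappa,t]]$.
\end{itemize}

\begin{lemma}\label{unique}
There is at most one admissible series.
\end{lemma}

\begin{proof}
Let $\eta$ and $\eta'=\eta(1+\delta)$ be admissible, so that
$\delta\in t\B_0[[t]]$. Suppose that $\delta=\delta_kt^k+O(t^{k+1})$. Then
$\eta'-\eta=O(t^{k+1})$. By the condition on sums, the coefficients of
$\zeta'_\omega-\zeta_\omega$ up to $t^k$ have no pole at $\lambda=1$. They lie
in $\A_0$, so they vanish. Hence
\[
\eta'_\omega\zeta'_\omega-\eta_\omega\zeta_\omega
=t^{k+1}(\mu^m\delta_k)_\omega+O(t^{k+2}).
\]
By the condition on products, $\delta_k\in\B_0$ has no pole at any $\omega$. So
$\delta_k=0$, and $\delta=0$ by induction.
\end{proof}

\begin{proposition}\label{adm}
The series $\eta=t\mu^m\varphi$ is admissible.
\end{proposition}

\begin{proof}
By Proposition \ref{XZ}, $X=\bar\lambda^{-1}\hat X$ with
$\hat X=1+X[TX]_-$. If $H\in\A$, then $[\lambda^eH]_-\in\A_0$. By induction on
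the order in $t$, the entries of $X$ lie in $\A[[t]]$. They vanish at
$\lambda=0$, because $\bar\lambda^{-1}=\lambda/(\lambda-1)$. So $\hat X-1$ is a
multiple of $t$ that vanishes at $\lambda=0$ and at $\lambda=\infty$.

Conjugation by $D$ multiplies each entry by some $\mu^k$ with $|k|<p$. Hence
$CD^{-1}\hat XD-C$ has entries in $t\B_0[[t]]$. By Hensel's lemma, the
eigenvalue $\bar\lambda\varphi$ of $CD^{-1}\hat XD$ lies in $1+t\B_0[[t]]$. This
is (a).

The series $\eta$ is an eigenvalue of $Y=TX$. The $p$ expansions $\eta_\omega$
are distinct, since their coefficients of $t\kappa^{-1}$ are the $\omega^m$.
They are therefore all the eigenvalues of $Y$ over $\C((\kappa))[[t]]$. The
matrix $(\lambda-1)[TX]_-/t$ has entries in $\A[[t]]$ and reduces to $C$ modulo
$t$. By Hensel's lemma again, all eigenvalues of $Z$ lie in
$\bar\lambda+t\A_0[[t]]$.

It remains to pair these two families. We have $YZ=T$ and
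$Y+Z=\bar\lambda+S$, where $S=TX-[TX]_-$ has entries in $t\C[\lambda][[t]]$. For
a new variable $\xi$, this gives
\[
Q=(\xi-Y)(\xi-Z)=\xi(\xi-\bar\lambda)+tM,\qquad M=(T-\xi S)/t.
\]
The matrix $M$ has entries in the local ring $\C[[\kappa,t,\xi]]$ and reduces to
$C$. So it has $p$ eigenvalues $M_i$ in this ring, and
$\det Q=\prod_i\big(\xi(\xi-\bar\lambda)+tM_i\big)$.

By the Weierstrass preparation theorem, the $i$-th factor is a unit times a
monic quadratic $Q_i\in\C[[\kappa,t]][\xi]$, with
$Q_i\equiv\xi(\xi-\bar\lambda)$ modulo $t$. Now $\det Q$ is monic in $\xi$ and
reduces to $\xi^{2p}$ modulo $(\kappa,t)$. By uniqueness of the preparation,
$\det Q=\prod_iQ_i$.

Over $\C((\kappa))[[t]]$, each $Q_i$ has one root congruent to $0$ and one
congruent to $\bar\lambda$ modulo $t$. The former is an eigenvalue of $Y$ and
the latter an eigenvalue of $Z$. Every $\eta_\omega$ occurs in this way, which
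proves (b).
\end{proof}

\section{Four auxiliary polynomials}\label{aux}

This section depends only on the definition of $\Theta$. At the point
$(x,y)=(tv^m,v^{-p})$, define $P,R,U,W\in\C((v^{-1}))[[t]]$ by
\[
\Theta_-(x,y)=\Big(\frac{tv^{p+m}}{P},\frac{R}{v^pP}\Big),\qquad
\Theta_+^{-1}(x,y)=\Big(\frac{tv^mW}{U},\frac1{v^pU}\Big).
\]
From the slopes that occur in $\Theta_-$ and $\Theta_+$, we see that $P$ and $R$
lie in $v^p\big(1+v^{-1}\C[[v^{-1},t]]\big)$, and that $U$ and $W$ lie in
$1+t\C[v][[t]]$.

\begin{proposition}\label{poly}
One has
\begin{equation}\label{PRUW}
PW=v^pU-1,\qquad RU=P-tv^{p+m}.
\end{equation}
As functions of $v$, the series $P$ and $R$ are monic polynomials of degree $p$,
congruent to $v^p-1$ modulo $t$. The series $U$ and $W$ are polynomials of
degree $m$ with leading coefficient $-t$.
\end{proposition}

\begin{proof}
Call the two points above $(x_-,y_-)$ and $(x_+,y_+)$. The map $\Theta$ sends
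the second to the first, so $x_-=x_+/(1-y_+)$ and $y_-=y_+(1-x_-)$. This is
(\ref{PRUW}). Solving for $P$ and then for $R$ shows that they contain no
negative power of $v$, and gives their values at $t=0$. Solving for $U$ and then
for $W$ gives their degrees and leading coefficients.
\end{proof}

Write $P=v^p(1-\pi)$ and $R=v^p(1-\rho)$, with $\pi=\sum_{i=1}^p\pi_iv^{-i}$ and
$\rho=\sum_{i=1}^p\rho_iv^{-i}$.

\begin{lemma}\label{coeffs}
Let $c_{a,b}$ be the coefficient of $s$ in $f_{a,b}$. Then
\[
\pi_1=\sum b\,c_{a,b}\,t^a,\qquad \rho_1=\sum(a+b)\,c_{a,b}\,t^a,\qquad
U|_{v=0}=f_{p,m}(t^p)^{-p},
\]
where the sums run over the $a,b\ge0$ with $pb-ma=1$.
\end{lemma}

\begin{proof}
The monomials that contribute to $v^{-1}$ are the $x^ay^b$ with $pb-ma=1$. None
of them is a product of two monomials of slope $>m/p$. So the coefficient of
$x^ay^b$ is $b\,c_{a,b}$ in $x_-/x=1/(1-\pi)$, and $-a\,c_{a,b}$ in
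$y_-/y=(1-\rho)/(1-\pi)$. This gives the first two formulas. At $v=0$, only the
factor of slope $m/p$ survives in $\Theta_+$, which gives the third.
\end{proof}

\section{Identification of the eigenvalue}\label{eigen}

We now prove Proposition \ref{key}. By Lemma \ref{unique} and Proposition
\ref{adm}, it is enough to show that $\eta=tv^{p+m}/P(v)$ is admissible for
$v=v(\mu)$. By definition, $v(\mu)$ is a root of
\[
H(v)=v^pP(v)-\lambda R(v),\qquad H(v)\equiv(v^p-1)(v^p-\lambda)\pmod t .
\]

Put $v=\mu\theta$. Then $H/(\lambda(\lambda-1))$ is a polynomial in $\theta$
over $\B[[t]]$. Modulo $t$, it has the root $\theta=1$, with derivative $p$. At
$\mu=\infty$, it equals $\theta^{2p}-\theta^p$. By Hensel's lemma, it has a root
$\theta\in1+t\B_0[[t]]$, and $v(\mu)=\mu\theta$ by uniqueness. The quotient
$P(\mu\theta)/(\lambda-1)$ then lies in $1+t\B_0[[t]]$ as well. Property (a)
follows.

Fix $\omega$. The polynomial $H/(\lambda-1)=(v^pP-R)/(\lambda-1)-R$ has
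coefficients in $\A[[t]]$. Modulo $t$, it has the root $\omega$, with derivative
$-p\omega^{p-1}$. So $H$ has a root $v_1\in\omega+t\A[[t]]$. Setting $t=0$ or
$\lambda=\infty$ shows that $R(v_1)\in t\A_0[[t]]$. Define
\[
\Phi(v)=1-v^pU(v)/\lambda,\qquad \zeta_\omega=\Phi(v_1).
\]
The first equation of (\ref{PRUW}) and $H(v_1)=0$ give
\[
\zeta_\omega=\bar\lambda-R(v_1)W(v_1)/v_1^p\ \in\ \bar\lambda+t\A_0[[t]].
\]
Let $v_2$ be the expansion of $v(\mu)$ at $\omega$. The second equation of
(\ref{PRUW}) and $H(v_2)=0$ give
$\eta_\omega=1-R(v_2)U(v_2)/P(v_2)=\Phi(v_2)$.

Modulo $(\kappa,t)$, the monic polynomial $H$ is $(v^p-1)^2$. It therefore has a
monic quadratic factor over $\C[[\kappa,t]]$ that reduces to $(v-\omega)^2$.
Modulo $t$, the roots of this factor are $\omega$ and $\omega(1+\kappa)^{1/p}$,
which are simple roots of $H$ over $\C((\kappa))$. Its roots are thus $v_1$ and
$v_2$. Since $\Phi$ is a polynomial over $\C[[\kappa,t]]$, the symmetric
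functions $\Phi(v_1)+\Phi(v_2)$ and $\Phi(v_1)\Phi(v_2)$ lie in
$\C[[\kappa,t]]$. This is (b).

Proposition \ref{key} and Theorem \ref{main} are now proved. In Lemma
\ref{coeffs} we may replace $c_{a,b}$ by $I(a,b)$. The pair $(0,1)$ occurs only
for $p=1$, and we set $I(0,1)=c_{0,1}=1$. In particular,
\begin{equation}\label{ray}
\sum_{pb-ma=1}I(a,b)\,t^a=(p+m)\,\pi_1-m\,\rho_1 .
\end{equation}

\section{Closed formulas}\label{formulas}

We first prove Theorem \ref{closed}. The method is Reineke's resolution of the
Harder--Narasimhan recursion \cite{Re}, applied in the quantum torus.

\begin{trivlist}\item{\bf Proof of Theorem \ref{closed}.}
Consider series in $\hat x,\hat y$ over $\C(q)$, with
$\hat y\hat x=q\hat x\hat y$. The elements $\hat x^i\hat y^j/(1-q)$, for
$(i,j)\neq(0,0)$, span a Lie algebra over the ring of functions regular at
$q=1$. Setting $q=1$ maps it to the Lie algebra of Section \ref{walls}, sending
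these elements to the $\partial_{i,j}$. This induces a homomorphism of the
pronilpotent groups. Put
\[
\mathcal{E}(z)=\sum_{n\geq0}\frac{z^n}{(q)_n}
=\exp\sum_{k\ge1}\frac{z^k}{k(1-q^k)}.
\]
By (\ref{Theta}), the image of $\mathcal{E}(\hat x)\mathcal{E}(\hat y)$ is
$\Theta$. The $q$-binomial theorem gives
\[
g=\mathcal{E}(\hat y)^{-1}\mathcal{E}(\hat x)\mathcal{E}(\hat y)
=1+\sum_{i\ge1,\ j\ge0}\frac1{(q)_i}\binom{i+j-1}{j}_{\!q}\hat x^i\hat y^j .
\]

Call a nonconstant monomial $\hat x^i\hat y^j$ steep if $aj\ge bi$. Factor
$g=AB$ in the group, where $\log A$ contains only steep monomials and $\log B$
contains none. The image of $\mathcal{E}(\hat y)A$ is the composition of the
factors of $\Theta$ of slope $\ge b/a$.

As $a$ and $b$ are coprime, $(a,b)$ is not a sum of two steep exponents. So
$\hat x^a\hat y^b$ has the same coefficient $\alpha$ in $A$, in $\log A$, in
$\log(\mathcal{E}(\hat y)A)$ and in $-A^{-1}$. Hence $(1-q)\alpha$ is regular at
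$q=1$, with value $c_{a,b}=I(a,b)$.

Finally, $A^{-1}g=B$ has no steep term. This means that
\[
A^{-1}=1-\big[A^{-1}(g-1)\big]_{\mathrm{steep}}.
\]
Iterating this relation and reordering the variables gives the stated sum for
$\alpha$.
\hfill\rule{2mm}{2mm}\end{trivlist}

When $p$ or $m$ equals $1$, the system (\ref{PRUW}) can be solved by hand. The
first formula below is that of \cite{BFP}, and for $m=1$ it is that of
\cite{Ch}.

\begin{theorem}
For $m,n\ge1$, with $mn\ge2$ in the second formula, one has
\begin{align*}
I(n,mn+1)&=\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1},\\
I(n,mn-1)&=\frac{m}{n(mn+n-1)}\binom{(m+1)^2n-m-1}{n-1}.
\end{align*}
\end{theorem}

\begin{proof}
By Lagrange inversion, if $f=1+sf^e$, then
$[s^n]f^k=\frac{k}{en+k}\binom{en+k}{n}$.

Take $p=1$, and write $P=v-\alpha$ and $R=v-\beta$. Evaluating (\ref{PRUW}) at
$\beta$ and at $\alpha$ gives $\beta-\alpha=t\beta^{m+1}=t\alpha^{m+2}$. With
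$f=\beta/\alpha$, this becomes $\alpha=f^{m+1}$ and $f=1+tf^{(m+1)^2}$. By Lemma
\ref{coeffs}, $(mn+1)I(n,mn+1)=[t^n]f^{m+1}$, which is the first formula.

Now take the pair $(p,1)$, and write $U=\alpha-tv$ and $W=\beta-tv$. Evaluating
(\ref{PRUW}) at $\alpha/t$ and at $\beta/t$ gives
\[
t^p=\alpha^{p+1}(\alpha-\beta)=\beta^p(\alpha-\beta).
\]
With $f=\alpha/\beta$, we get $\beta=f^{-p-1}$ and $f=1+t^pf^{(p+1)^2}$. Since
$P\equiv-1/W$ modulo $v^p$, we have
$\pi_1=t^{p-1}\beta^{-p}=t^{p-1}f^{p(p+1)}$. Hence $nI(pn-1,n)$ is the
coefficient of $t^{p(n-1)}$ in $f^{p(p+1)}$. Renaming $p$ as $m$ and using
duality gives the second formula.
\end{proof}

For $m=2$, the second formula gives $1,3,23,248,3198,\dots$

\section{Growth of the number of intervals}

\begin{theorem}
Let $p,m\ge1$ be coprime. There is a constant $\Gamma>0$ with the following
properties.
\begin{enumerate}
\item If $a,b\ge1$ and $pb-ma=\pm1$, then $\sum_kI(a+kp,b+km)s^k$ is algebraic,
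and
\[
I(a+kp,b+km)\sim c\,\Gamma^kk^{-5/2}\qquad(k\to\infty)
\]
for some $c>0$.
\item The ratio of $I(kp,km)$ to $\Gamma^kk^{-5/2}$ stays between two positive
constants.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $pb-ma=1$. Write $U=1-u$ and $W=1-w$, with $u=\sum u_jv^j$
and $w=\sum w_jv^j$. Solve (\ref{PRUW}) for each polynomial in turn, and
separate the negative and the nonnegative powers of $v$. This gives
\begin{align*}
\pi&=\Big[\frac{v^{-p}}{1-w}\Big]_{<0},&
\rho&=\Big[\frac{v^{-p}}{(1-u)(1-w)}\Big]_{<0},\\
u&=\Big[\frac{tv^m}{1-\rho}\Big]_{\ge0},&
w&=\Big[\frac{tv^m}{(1-\rho)(1-\pi)}\Big]_{\ge0},
\end{align*}
where the first line is expanded in $v$ and the second in $v^{-1}$. These
equations determine the four polynomials order by order in $t$.

Take as unknowns $A=u_0/(1-u_0)$, $B=w_0/(1-w_0)$, and the $u_j,w_j$ with
$1\le j<\min(p,m)$. Recall that $u_m=w_m=t$. The first line expresses the
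$\pi_i$ and $\rho_i$ as polynomials in $t$ and the unknowns, with nonnegative
coefficients. The polynomial $\rho_1$ involves every unknown.

Substitute these expressions in the second line, and use $A=(1+A)u_0$ and
$B=(1+B)w_0$. We obtain a nonlinear polynomial system
$\mathbf{y}=t\Psi(t,\mathbf{y})$ with nonnegative coefficients. Each component
of $\Psi$ contains the monomials of a positive power of $\rho_1$, so it involves
every unknown. Each unknown is a nonzero series, because $\rho_1$ is. The
Jacobian of $\mathbf{y}-t\Psi$ is the identity at $t=0$, so the solution is
algebraic. By (\ref{ray}), the series of the statement is algebraic too.

We use the Drmota--Lalley--Woods theorem \cite[Theorem VII.6 and its
proof]{FS}, which applies to such positive, irreducible, nonlinear systems. It
gives the following facts.
\begin{itemize}
\item The unknowns have a common finite radius of convergence $t_0>0$, and they
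converge at $t_0$.
\item The matrix $t\,\partial\Psi/\partial\mathbf{y}$ has spectral radius $1$ at
$t_0$.
\item Near $t_0$, each unknown is an analytic function of $\sqrt{1-t/t_0}$ with
a negative linear coefficient.
\end{itemize}
The last property passes to $\pi_1$, which involves $B$.

By Lemma \ref{coeffs}, $1+A=f_{p,m}(t^p)^p$. By Theorem \ref{main}, $A$ has
positive coefficients at $t^p$ and $t^{2p}$. If $|t|=t_0$ and $t^p\ne t_0^p$, it
follows that $|A(t)|<A(t_0)$. The entries of
$t\,\partial\Psi/\partial\mathbf{y}$ at such a point are bounded in modulus by
their values at $t_0$, and strictly so for an entry that involves $A$. By the
Perron--Frobenius theorem, the spectral radius there is less than $1$. The
implicit function theorem shows that the solution is analytic at $t$.

Now $\pi_1$ is a power of $t$ times a series in $t^p$. That series has a single
dominant singularity, of square-root type, at $1/\Gamma=t_0^p$. Singularity
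analysis and Lemma \ref{coeffs} show that $(b+km)I(a+kp,b+km)$ is asymptotic to
a positive multiple of $\Gamma^kk^{-3/2}$. This proves the first statement for
the sign $+$.

If $pb-ma=1$, then $0\le ib/a-im/p<1/p$ for $0\le i<a$, so
$\nu_{a,b}=\nu(0,a)\E$. Also $\nu_{kp,km}=\nu(0,kp)$. We saw in Section
\ref{decomp} that $I$ does not decrease when a path is extended. Choosing
$1\le a\le p$, we get
\[
I\big(a+(k-1)p,\,b+(k-1)m\big)\le I(kp,km)\le I(a+kp,b+km),
\]
which proves the second statement.

The sign $-$ follows by duality from the sign $+$ for the pair $(m,p)$. The
constant $\Gamma$ is the same, since $I(kp,km)=I(km,kp)$.
\end{proof}

\end{document}
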